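\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\tr}{{\textrm{\rm tr}\:}}

\begin{document}

\title[A sharp comparison theorem]{A short proof of a sharp comparison theorem for canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Remling and Scarbrough \cite{RS2} that compares the bottom of the
essential spectrum of a canonical system $Ju'=-zHu$ with that of its diagonal part. The proof also yields the
optimal constant, which they conjectured. It consists of taking the geometric mean of the solutions of two
Riccati equations.
\end{abstract}
\maketitle

\section{Introduction}
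This note is concerned with \textit{canonical systems}
\begin{equation}
\label{can}
Ju'(x) = -zH(x)u(x) , \quad J=\begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix} ,
\end{equation}
on the half line $x\ge 0$, with the boundary condition $u_2(0)=0$. The coefficient $H(x)\in\R^{2\times 2}$ is
measurable, with $H(x)\ge 0$ and $\tr H(x)=1$. These data define a self-adjoint relation in $L^2_H(0,\infty)$;
see \cite{Rembook}. We write $\sigma_{ess}(H)$ for the essential spectrum of its operator part, and
\[
M(H) = \inf \{ |t| : t\in\sigma_{ess}(H) \} \in [0,\infty]
\]
for the distance from this set to zero.

The two systems to be compared are
\[
H = \begin{pmatrix} a & b \\ b & c \end{pmatrix} , \qquad H_d = \begin{pmatrix} a & 0 \\ 0 & c \end{pmatrix} ,
\]
where $a,c\ge 0$, $a+c=1$, and $b^2\le ac$. We will assume that $a\in L^1(0,\infty)$. (In the notation of
\cite{RS2}, $a=\sin^2\varphi$, and this is the condition $\sin\varphi\in L^2$.) The assumption is a
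normalization: whenever $M(H)>0$, it can be achieved by a constant rotation \cite[Remark 1.2]{RW}.

In this setting, Romanov and Woracek \cite{RW} discovered that $H$ has purely discrete spectrum precisely when
$H_d$ does. Their proof analyzes the resolvent at $z=0$ as an integral operator; the surrounding theory is
surveyed in \cite{ReW}. Remling and Scarbrough \cite[Theorem 1.1]{RS2} then used oscillation theory to obtain the
quantitative version
\begin{equation}
\label{rs}
\frac{1}{2}\, M(H_d) \le M(H) \le \frac{2}{3-\sqrt{5}}\, M(H_d) ,
\end{equation}
and they conjectured that $2/(3-\sqrt{5})\simeq 2.62$ can be replaced by $1$. We are not aware of a later
simplification or improvement. The argument given here proves \eqref{rs} and the conjecture at once.

\begin{Theorem}
\label{T1.1}
If $a\in L^1(0,\infty)$, then
\[
\frac{1}{2}\, M(H_d) \le M(H) \le M(H_d) .
\]
\end{Theorem}

The values $0$ and $\infty$ are allowed. Both constants are optimal, and in fact the ratio $M(H)/M(H_d)$ can be
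any number in $[1/2,1]$.

The first inequality comes from the observation that $H\le 2H_d$, as in \cite{RS2}. For the second one, we
borrow from \cite{RS2} the idea of combining the Pr\"ufer angles at $t$ and $-t$, normalized so that both tend to
zero. Remling and Scarbrough take the difference of these angles. The entry $b$ survives this operation, and
controlling it requires small angle approximations and an optimization of quadratic forms, which produces the
constant in \eqref{rs}. We take the geometric mean of the absolute values of their tangents instead. Then $b$
cancels, and only the inequality between the arithmetic and geometric means is needed. For linear second order
equations, geometric means of positive solutions are a well known source of supersolutions; see
\cite[Lemma 5.1]{DFP}. Here that device is applied to the Riccati variables.

Theorem \ref{T1.1} lets us carry upper bounds over from $H_d$ to $H$ without loss.

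\begin{Corollary}
\label{C1.2}
Let $a\in L^1(0,\infty)$, put $W(x)=\int_x^{\infty} a(s)\, ds$, and denote the upper and lower limits of
$xW(x)$ as $x\to\infty$ by $A$ and $B$, respectively. Then
\[
\frac{1}{4\sqrt{A}} \le M(H) \le \min \left\{ \frac{1}{\sqrt{A}} , \frac{1}{2\sqrt{B}} \right\} .
\]
\end{Corollary}

Here $1/0=\infty$ and $1/\infty=0$. In particular, the spectrum is purely discrete if and only if $A=0$, which
is the criterion of \cite{RW}. The bounds on $M(H_d)$ behind the corollary are Theorems 1.3 and 1.4 of \cite{RS2}.
We reprove them, since this will take only a few lines.

In Section 2, we state the one spectral theoretic result that we rely on, the general oscillation theorem for
canonical systems, and we rewrite it in Riccati form. Theorem \ref{T1.1} is proved in Section 3. The last two
sections are supplements: Section 4 proves Corollary \ref{C1.2}, and Section 5 shows that the constants in
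Theorem \ref{T1.1} are optimal. No result of \cite{RS2} is used.

\section{Oscillation theory}
Solutions of differential equations and inequalities are understood to be locally absolutely continuous and to
satisfy these relations almost everywhere.

Put $e_{\theta}=(\cos\theta,\sin\theta)^t$. The \textit{Pr\"ufer angle} of a non-trivial real solution
$u=Re_{\theta}$ of \eqref{can} at $z=t\in\R$ obeys $\theta'=te^*_{\theta}He_{\theta}$. Let $\theta(x;t)$ be the
solution of this equation with $\theta(0;t)=0$, and let $E$ be the spectral resolution of the operator
associated with $H$. The oscillation theorem \cite[Theorem 2.3]{RS1} states that for $s<t$,
\begin{equation}
\label{count}
\dim \operatorname{ran} E((s,t)) = \lim_{x\to\infty} \left\lfloor \frac{\theta(x;t)-\theta(x;s)}{\pi} \right\rfloor
\in [0,\infty] ,
\end{equation}
unless $H$ equals a constant rank one projection on some half line. In that exceptional case, the problem reduces
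to one on a bounded interval \cite[Theorem 3.18]{Rembook}, and $M(H)=\infty$.

From now on, $t>0$. The functions $\theta_{\pm}(x)=\pm\theta(x;\pm t)$ are non-decreasing, and they solve
$\theta'_{\pm}=tf_{\pm}(x,\theta_{\pm})$, with
\[
f_{\pm}(x,\theta) = a\cos^2\theta \pm 2b\sin\theta\cos\theta + c\sin^2\theta \ge 0 .
\]
By \eqref{count}, $E((-t,t))$ has finite rank exactly when both are bounded. Hence
\begin{equation}
\label{crit}
t<M(H) \quad\Longrightarrow\quad \theta_+,\theta_- \textrm{ are bounded} \quad\Longrightarrow\quad t\le M(H) .
\end{equation}
This remains true in the exceptional case, because each $\theta_{\pm}$ is then eventually trapped between two
constant solutions of its equation.

As in the classical theory of second order equations \cite[Section XI.7]{Hart}, we can express \eqref{crit} in
terms of Riccati inequalities. These are
\begin{equation}
\label{ric}
-p'_{\pm} \ge t\left( a \mp 2bp_{\pm} + cp_{\pm}^2 \right) .
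\end{equation}
By a \textit{positive solution} we mean a solution that is defined and strictly positive on some half line
$[x_0,\infty)$.

\begin{Lemma}
\label{L2.1}
Let $a\in L^1(0,\infty)$ and $t>0$.

{\rm (a)} If both inequalities \eqref{ric} have positive solutions, then $t\le M(H)$.

{\rm (b)} If $t<M(H)$, then both have positive solutions.
\end{Lemma}

\begin{proof}
The substitution $p_{\pm}=-\tan\psi_{\pm}$, with $-\pi/2<\psi_{\pm}<0$, turns \eqref{ric} into the equivalent
inequality $\psi'_{\pm}\ge tf_{\pm}(x,\psi_{\pm})$.

(a) Choose an integer $n$ with $\theta_{\pm}(x_0)\le\psi_{\pm}(x_0)+n\pi$. Since $f_{\pm}$ is $\pi$-periodic and
uniformly Lipschitz in $\theta$, the comparison principle for first order ODEs gives
$\theta_{\pm}\le\psi_{\pm}+n\pi<n\pi$ on $[x_0,\infty)$. Now apply \eqref{crit}.

(b) Fix a sign. By \eqref{crit}, $\theta_{\pm}$ increases to a finite limit, so $\theta'_{\pm}\in L^1$. From
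$c=1-a$ and $|b|\le\sqrt{a}$, we obtain
\[
f_{\pm}(x,\theta) \ge \sin^2\theta - a - 2\sqrt{a}\, |\sin\theta| \ge \frac{1}{2}\sin^2\theta - 3a .
\]
Thus $\sin^2\theta_{\pm}\in L^1$, and the limit has the form $n\pi$. If it is never attained, then
$p_{\pm}=-\tan\theta_{\pm}$ is a positive solution for large $x$. If it is attained, then $\theta_{\pm}=n\pi$ on a
half line, and the equation for $\theta_{\pm}$ forces $a=0$ there. In this case $b=0$ and $c=1$, so
$p_{\pm}=1/(tx)$ works.
\end{proof}

For the diagonal system, the two inequalities \eqref{ric} coincide and read
\begin{equation}
\label{ricd}
-p' \ge t\left( a + cp^2 \right) .
\end{equation}

\section{The comparison theorem}
\begin{proof}[Proof of Theorem \ref{T1.1}]
Let $0<2t<M(H_d)$. Lemma \ref{L2.1}(b) provides a positive solution of $-p'\ge 2t(a+cp^2)$. Since
$2|b|p\le a+cp^2$, this function satisfies both inequalities \eqref{ric}, and so $t\le M(H)$. This proves that
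$M(H_d)/2\le M(H)$.

Now let $0<t<M(H)$. Take positive solutions $p_{\pm}$ of \eqref{ric} on a common half line, so that
\[
-\frac{p'_+}{p_+} \ge t\left( \frac{a}{p_+} - 2b + cp_+ \right) , \qquad
-\frac{p'_-}{p_-} \ge t\left( \frac{a}{p_-} + 2b + cp_- \right) .
\]
Put $p=\sqrt{p_+p_-}$ and average these two inequalities. The terms containing $b$ cancel, and since arithmetic
means dominate geometric means,
\[
-\frac{p'}{p} \ge t\left( \frac{a}{2}\left( \frac{1}{p_+}+\frac{1}{p_-} \right) + \frac{c}{2}\, (p_++p_-) \right)
\ge t\left( \frac{a}{p} + cp \right) .
\]
So $p$ is a positive solution of \eqref{ricd}, and Lemma \ref{L2.1}(a) gives $t\le M(H_d)$. This proves that
$M(H)\le M(H_d)$.
\end{proof}

\section{Bounds on $M(H)$}
The arguments of this section follow the pattern of Hille's non-oscillation criteria for second order equations
\cite{Hille}.

\begin{proof}[Proof of Corollary \ref{C1.2}]
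By Theorem \ref{T1.1}, it suffices to show that
\[
\frac{1}{2\sqrt{A}} \le M(H_d) \le \min \left\{ \frac{1}{\sqrt{A}} , \frac{1}{2\sqrt{B}} \right\} .
\]
Suppose that $t>0$ and $4t^2A<1$. Then $p=tW+1/(4tx)$ satisfies $0<p\le 1/(2tx)$ for large $x$, and therefore
\[
-p' = ta + \frac{1}{4tx^2} \ge t(a+cp^2) .
\]
Hence $t\le M(H_d)$, which gives the lower bound.

For the upper bounds, let $0<t<M(H_d)$, and take a positive solution $p$ of \eqref{ricd}. Then
$(1/p)'\ge tc=t-ta$, so $\limsup xp(x)\le 1/t$. On the other hand, integrating \eqref{ricd} yields
\begin{equation}
\label{int}
xp(x) \ge txW(x) + tx\int_x^{\infty} c(s)p^2(s)\, ds .
\end{equation}
If we drop the integral and take upper limits, we find that $t^2A\le 1$. Next, let $\ell=\liminf xp(x)$, which is
finite. Since $x\int_x^{\infty} c(s)s^{-2}\, ds\to 1$, taking lower limits in \eqref{int} gives
$\ell\ge tB+t\ell^2$. Thus $t^2B\le t\ell(1-t\ell)\le 1/4$.
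\end{proof}

\section{An example}
We insert a parameter $0\le g\le 1$ into the example of \cite[Section 5]{RS2}, which is the case $g=1$, up to the
order of the diagonal entries and a change of variable. Write $x=2\sinh y$, and let
\[
H(x) = \frac{1}{2\cosh y} \begin{pmatrix} e^{-y} & g \\ g & e^{y} \end{pmatrix} .
\]
Then $\int_0^{\infty} a\, dx = \int_0^{\infty} e^{-y}\, dy=1$. The substitution $p_{\pm}=e^{-y-v_{\pm}}$
transforms \eqref{ric} into
\[
\frac{dv_{\pm}}{dy} \ge 2t(\cosh v_{\pm} \mp g) - 1 .
\]
Put $\delta=2t(1+g)-1$. If $\delta\le 0$, then $v_{\pm}=0$ are solutions. If $\delta>0$, then any solution $v_-$
satisfies $dv_-/dy\ge\delta+tv_-^2$, so it blows up at a finite $y$. By Lemma \ref{L2.1},
\[
M(H) = \frac{1}{2(1+g)} , \qquad M(H_d) = \frac{1}{2} ,
\]
the second formula being the case $g=0$ of the first. As $g$ runs through $[0,1]$, the ratio $M(H)/M(H_d)$ takes
every value that Theorem \ref{T1.1} permits.

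\end{document}
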